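\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LT}{L^2(\G)}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vphi}{\varphi}
\newcommand{\ten}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}

\begin{document}

\title[The uncertainty principle via the law of large numbers]{The uncertainty principle for unimodular quantum groups via the law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the entropic uncertainty principle of Crann and Kalantar, for arbitrary mixed states on arbitrary unimodular locally compact quantum groups. Parseval's identity gives the Hilbert--Schmidt norm of a product of two projections, and the weak law of large numbers turns this into the entropy inequality. The Golden--Thompson inequality, the Gibbs variational principle, interpolation and the monotonicity of relative entropy are all avoided. The same norm computation yields a support inequality and the complementarity of finite quantum groups.
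\end{abstract}

\maketitle

\section{Introduction}

According to the uncertainty principle \cite{Hei}, no quantum state is sharply localized in both position and momentum. Hirschman \cite{Hir} expressed this through entropy: a unit vector $f\in L^2(\R)$ and its Fourier transform satisfy
\[
H(|f|^2)+H(|\hat f|^2)\geq0.
\]
For a mixed state $\rho$, Frank and Lieb \cite{FL} showed that the right side may be replaced by the von Neumann entropy of $\rho$. Crann and Kalantar \cite[Theorem 2.4]{CK} then established
\begin{equation}\label{main}
H(D,\vphi)+H(\hat D,\hat\vphi)\geq H(\rho,\tr)
\end{equation}
for every unimodular locally compact quantum group, where $D$ and $\hat D$ are the densities that $\rho$ induces on the quantum group and on its dual.

Like \cite{FL}, their proof combines the Gibbs variational principle with the Golden--Thompson inequality. It involves exponentiating a sum of two non-commuting unbounded operators, a Kraus decomposition, and a truncation argument. Liu and Wu \cite[\S3]{LW} later treated vector states by differentiating the non-commutative Hausdorff--Young inequality. In finite dimensions, relations of this kind have also been derived from the monotonicity of relative entropy \cite{CYZ} and from complex interpolation \cite{GJL}.

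In this paper we prove (\ref{main}) in full without any of these tools. The law of large numbers shows that $\rho^{\ten n}$ is almost supported on each of three projections $p_n$, $q_n$ and $r_n$. The first two have Haar weights at most about $e^{nH(D,\vphi)}$ and $e^{nH(\hat D,\hat\vphi)}$, and on the third the eigenvalues of $\rho^{\ten n}$ are at most about $e^{-nH(\rho,\tr)}$. Estimating a single Hilbert--Schmidt norm then gives (\ref{main}). All the operators that we multiply together are bounded, so no domain questions arise. A short final section records two special cases.

The ingredients have a history. Bounding simultaneous concentration by the Hilbert--Schmidt norm of a product of projections is the method of Donoho and Stark \cite{DS}. Typical projections are due to Schumacher \cite{Sch}, following Shannon, and were used to prove entropy inequalities in \cite{BS}; see \cite{Tao} for the tensor power trick in general. The closest precedent for our strategy is \cite{BCCRR}, where a finite-dimensional uncertainty relation is obtained from smooth entropies by asymptotic equipartition. Lemma \ref{overlap} is a streamlined form of the trace computation in \cite{CK}, which also uses slices of the fundamental unitary and the antipode; see \cite{VV} for related formulas. Our contribution is the observation that this computation, for projections alone, gives the whole theorem by the law of large numbers.

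We now fix notation and list the standard facts about quantum groups that we use. They can be found in \cite[\S8]{KV} and \cite[\S\S1--2]{KV2}, and in \cite[Chapter 6]{ES} for the unimodular case.

Throughout, $\G=(M,\Gamma,\vphi,\psi)$ is a \emph{unimodular} locally compact quantum group, meaning that the Haar weights $\vphi$ and $\psi$ coincide and are tracial. The von Neumann algebra $M$ acts on the GNS space $\LT$ of $\vphi$, with GNS map $\Lambda$ defined on $\N_\vphi=\{x\in M:\vphi(x^*x)<\infty\}$ and with modular conjugation $J$. Since $\vphi$ is a trace, $JyJ\Lambda(x)=\Lambda(xy^*)$ for $x\in\N_\vphi$ and $y\in M$. The von Neumann algebra $\hat M$ of the dual quantum group also acts on $\LT$, and the fundamental unitary $W$ lies in $M\bar\ten\hat M$. We write $\lambda(\omega)=(\omega\ten\iota)(W)\in\hat M$ for $\omega\in M_*$, and $\omega_{\xi,\eta}(x)=\la x\xi,\eta\ra$. The dual Haar weight $\hat\vphi$ has the following two properties.
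\begin{itemize}
\item[(A)] (Definition of $\hat\vphi$.) It has a GNS map $\hat\Lambda:\N_{\hat\vphi}\to\LT$ for the given action of $\hat M$ with the following property. If $\omega\in M_*$ and $\zeta\in\LT$ satisfy $\omega(x^*)=\la\zeta,\Lambda(x)\ra$ for all $x\in\N_\vphi$, then $\lambda(\omega)\in\N_{\hat\vphi}$ and $\hat\Lambda(\lambda(\omega))=\zeta$.
\item[(B)] (Unimodularity of the dual.) It is a trace, and it is invariant under the unitary antipode $y\mapsto Jy^*J$ of $\hat M$.
\end{itemize}
The Fourier transform $\F:\LT\to L^2(\hat\G)$ is the unitary extension of $x\mapsto\lambda(\vphi(x\,\cdot))$. By (A), it is precisely the identification of $\LT$ with $L^2(\hat\G)$ given by $\hat\Lambda$. We make this identification, so that $\F$ is the identity and the transformed state $\F\rho\F^*$ of \cite{CK} is $\rho$ itself.

A \emph{state} is a positive operator $\rho$ on $\LT$ with $\tr(\rho)=1$. Let $N\subseteq\B(\LT)$ be a von Neumann algebra with a normal semi-finite faithful trace $\tau$. The \emph{density} of $\rho$ on $(N,\tau)$ is the positive element $D\in L^1(N,\tau)$ with $\tr(\rho x)=\tau(Dx)$ for all $x\in N$ (cf. \cite[\S IX.2]{Tak}). Let $P_D$ be the spectral measure of $D$ restricted to $(0,\infty)$, and let $\mu_D=\tau\circ P_D$. The \emph{entropy} of $D$ is
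\[
H(D,\tau)=-\int_{(0,\infty)}t\log t\,d\mu_D(t),
\]
whenever this integral exists in $[-\infty,\infty]$. For $(N,\tau)=(\B(\LT),\tr)$ we have $D=\rho$, and we get the von Neumann entropy $H(\rho,\tr)\in[0,\infty]$. We write $\norm{\cdot}$ for the operator norm and $\hs{\cdot}$ for the Hilbert--Schmidt norm.

\section{The Uncertainty Principle}

We need two lemmas. The first is the only place where the quantum group structure enters.

\begin{lem}\label{overlap}
If $p\in M$ and $q\in\hat M$ are projections with $\vphi(p),\hat\vphi(q)<\infty$, then
\[
\hs{qp}^2=\vphi(p)\,\hat\vphi(q).
\]
\end{lem}

\begin{proof}
Let $(\xi_i)$ be an orthonormal basis of $\LT$, and put $\eta=\Lambda(p)$ and $w_i=\lambda(\omega_{\xi_i,\eta})$. For $x\in\N_\vphi$,
\[
\omega_{\xi_i,\eta}(x^*)=\la\xi_i,\Lambda(xp)\ra=\la JpJ\xi_i,\Lambda(x)\ra,
\]
so $\hat\Lambda(w_i)=JpJ\xi_i$ by (A). The definition of $w_i$ says that $W^*(\eta\ten\zeta)=\sum_i\xi_i\ten w_i^*\zeta$ for all $\zeta\in\LT$. Taking norms gives $\sum_iw_iw_i^*=\norm{\eta}^2\,1=\vphi(p)1$.

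By (B), $q'=JqJ$ is a projection in $\hat M$ with $\hat\vphi(q')=\hat\vphi(q)$. Since $J$ is an anti-unitary involution and $\hat\vphi$ is a normal trace,
\[
\hs{qp}^2=\hs{q'JpJ}^2=\sum_i\norm{\hat\Lambda(q'w_i)}^2=\sum_i\hat\vphi(q'w_iw_i^*q')=\vphi(p)\,\hat\vphi(q).\qedhere
\]
\end{proof}

The second lemma is the law of large numbers. For a density $D$, let $\mu_D^n$ and $P_D^n$ be the $n$-fold products of $\mu_D$ and $P_D$ on $(0,\infty)^n$. Thus $P_D^n(E_1\times\dots\times E_n)=P_D(E_1)\ten\dots\ten P_D(E_n)$. For $a\in\R$, put
\[
E_n(a)=\{t\in(0,\infty)^n: t_1\cdots t_n\geq e^{-na}\}.
\]

\begin{lem}\label{typical}
Let $D$ be the density of a state $\rho$ on $(N,\tau)$, and suppose that $H(D,\tau)$ exists. Then $\mu_D^n(E_n(a))\leq e^{na}$, and
\[
\lim_{n\to\infty}\tr\big(\rho^{\ten n}P_D^n(E_n(a))\big)=
\begin{cases}1&\text{if }a>H(D,\tau),\\ 0&\text{if }a<H(D,\tau).\end{cases}
\]
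\end{lem}

\begin{proof}
As $\tau(D)=1$, the formula $d\nu=t\,d\mu_D$ defines a probability measure on $(0,\infty)$. In particular $\mu_D$ is $\sigma$-finite, and $1\geq\nu^n(E_n(a))\geq e^{-na}\mu_D^n(E_n(a))$.

Next, $\tr(\rho P_D(E))=\tau(DP_D(E))=\nu(E)$ for Borel sets $E$, so $\tr(\rho^{\ten n}P_D^n(\cdot))=\nu^n$. Under $\nu^n$ the variables $-\log t_1,\dots,-\log t_n$ are independent and identically distributed with mean $H(D,\tau)$, and $E_n(a)$ is the event that their average is at most $a$. The limit now follows from the weak law of large numbers, which also holds when the mean is $\pm\infty$.
\end{proof}

\begin{thm}[Crann--Kalantar]\label{theorem}
Let $\G$ be a unimodular locally compact quantum group, and let $\rho$ be a state on $\LT$ with densities $D$ on $(M,\vphi)$ and $\hat D$ on $(\hat M,\hat\vphi)$. If $H(D,\vphi)$ and $H(\hat D,\hat\vphi)$ are finite, then
\[
H(D,\vphi)+H(\hat D,\hat\vphi)\geq H(\rho,\tr).
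\]
\end{thm}

\begin{proof}
We first note that, for Borel sets $E,F\subseteq(0,\infty)^n$ with $\mu_D^n(E),\mu_{\hat D}^n(F)<\infty$,
\begin{equation}\label{product}
\hs{P_{\hat D}^n(F)P_D^n(E)}^2=\mu_D^n(E)\,\mu_{\hat D}^n(F).
\end{equation}
When $E$ and $F$ are products of sets of finite measure, this is Lemma \ref{overlap} applied in each tensor factor. Both sides are measures in $E$ for fixed $F$, and in $F$ for fixed $E$. The uniqueness of product measure therefore extends the identity first to all $E$, and then to all $F$.

Now fix real numbers $a>H(D,\vphi)$, $b>H(\hat D,\hat\vphi)$ and $c<H(\rho,\tr)$. It suffices to show that $a+b\geq c$. Put
\[
p_n=P_D^n(E_n(a)),\qquad q_n=P_{\hat D}^n(E_n(b)),\qquad r_n=1-P_\rho^n(E_n(c)),\qquad\Omega_n=(\rho^{\ten n})^{1/2}.
\]
By Lemma \ref{typical}, each of the projections $x_n=p_n,q_n,r_n$ satisfies
\[
\hs{(1-x_n)\Omega_n}^2=1-\tr(\rho^{\ten n}x_n)\longrightarrow0.
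\]
Since $1-q_np_nr_n=(1-q_n)+q_n(1-p_n)+q_np_n(1-r_n)$ and $\hs{\Omega_n}=1$, it follows that
\[
\hs{q_np_nr_n\Omega_n}\longrightarrow1.
\]
On the other hand, $\hs{q_np_n}^2\leq e^{na}e^{nb}$ by (\ref{product}) and Lemma \ref{typical}. Also $\norm{r_n\Omega_n}^2\leq e^{-nc}$, because $r_n$ is the spectral projection of $\rho^{\ten n}$ for the interval $[0,e^{-nc})$. Hence
\[
\hs{q_np_nr_n\Omega_n}^2\leq\hs{q_np_n}^2\,\norm{r_n\Omega_n}^2\leq e^{n(a+b-c)}.
\]
The left side tends to $1$, so $a+b\geq c$.
\end{proof}

\begin{remark}
The proof does not require the densities to be bounded or injective, nor $H(\rho,\tr)$ to be finite. It also applies unchanged if $H(D,\vphi)$ and $H(\hat D,\hat\vphi)$ are only assumed to exist in $[-\infty,\infty)$, and then shows that all three entropies are finite. Thus (\ref{main}) holds whenever its left side is defined in $[-\infty,\infty]$.
\end{remark}

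\section{Special Cases and Complementarity}

Two of the applications in \cite[\S3]{CK} follow from Lemma \ref{overlap} alone. We write $s(x)$ for the support projection of a positive operator $x$.

\begin{cor}\label{support}
For every state $\rho$ on $\LT$, with densities $D$ and $\hat D$ as above,
\[
\vphi(s(D))\,\hat\vphi(s(\hat D))\geq\operatorname{rank}(\rho)\geq e^{H(\rho,\tr)}.
\]
\end{cor}

\begin{proof}
The projections $p=s(D)$ and $q=s(\hat D)$ are non-zero, so we may assume that both have finite weight. Since $\tr(\rho p)=\tr(\rho q)=1$, we have $qp\,s(\rho)=s(\rho)$. Therefore
\[
\operatorname{rank}(\rho)=\hs{s(\rho)}^2\leq\hs{qp}^2=\vphi(p)\,\hat\vphi(q).
\]
The second inequality is the usual bound on the entropy of a probability vector.
\end{proof}

For compact $\G$, the inequality between the outer terms is \cite[Theorem 3.1]{CK}. For vector states, see also \cite[\S3]{LW}.

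\begin{cor}[\cite{CK}]
If $M$ is finite-dimensional, then $M$ and $\hat M$ are complementary in the sense of Petz \cite{Petz}. That is, the normalized trace $\tau$ of $\B(\LT)$ satisfies $\tau(xy)=\tau(x)\tau(y)$ for all $x\in M$ and $y\in\hat M$.
\end{cor}

\begin{proof}
Both algebras are spanned by projections, so Lemma \ref{overlap} gives $\tr(xy)=\vphi(x)\hat\vphi(y)$. Hence $\tr(xy)\,\tr(1)=\vphi(x)\hat\vphi(y)\vphi(1)\hat\vphi(1)=\tr(x)\,\tr(y)$.
\end{proof}

\begin{thebibliography}{00}

\bibitem{BCCRR} M. Berta, M. Christandl, R. Colbeck, J. M. Renes and R. Renner,
\emph{The uncertainty principle in the presence of quantum memory},
Nature Physics {\bf 6} (2010), 659--662.

\bibitem{BS} I. Bjelakovi\'c and R. Siegmund-Schultze,
\emph{Quantum Stein's lemma revisited, inequalities for quantum entropies, and a concavity theorem of Lieb},
arXiv:quant-ph/0307170.

\bibitem{CYZ} P. J. Coles, L. Yu and M. Zwolak,
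\emph{Relative entropy derivation of the uncertainty principle with quantum side information},
arXiv:1105.4865.

\bibitem{CK} J. Crann and M. Kalantar,
\emph{An uncertainty principle for unimodular quantum groups},
J. Math. Phys. {\bf 55} (2014), 081704; arXiv:1404.1276.

\bibitem{DS} D. L. Donoho and P. B. Stark,
\emph{Uncertainty principles and signal recovery},
SIAM J. Appl. Math. {\bf 49} (1989), 906--931.

\bibitem{ES} M. Enock and J.-M. Schwartz,
\emph{Kac Algebras and Duality of Locally Compact Groups},
Springer, Berlin, 1992.

\bibitem{FL} R. L. Frank and E. H. Lieb,
\emph{Entropy and the uncertainty principle},
Ann. Henri Poincar\'e {\bf 13} (2012), 1711--1717.

\bibitem{GJL} L. Gao, M. Junge and N. LaRacuente,
\emph{Entropy uncertainty relations and strong sub-additivity of quantum channels},
arXiv:2301.08402.

\bibitem{Hei} W. Heisenberg,
\emph{\"Uber den anschaulichen Inhalt der quantentheoretischen Kinematik und Mechanik},
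Z. Physik {\bf 43} (1927), 172--198.

\bibitem{Hir} I. I. Hirschman Jr.,
\emph{A note on entropy},
Amer. J. Math. {\bf 79} (1957), 152--156.

\bibitem{KV} J. Kustermans and S. Vaes,
\emph{Locally compact quantum groups},
Ann. Sci. \'Ecole Norm. Sup. {\bf 33} (2000), 837--934.

\bibitem{KV2} J. Kustermans and S. Vaes,
\emph{Locally compact quantum groups in the von Neumann algebraic setting},
Math. Scand. {\bf 92} (2003), 68--92.

\bibitem{LW} Z. Liu and J. Wu,
\emph{Uncertainty principles for Kac algebras},
arXiv:1606.00051.

\bibitem{Petz} D. Petz,
\emph{Complementarity in quantum systems},
Rep. Math. Phys. {\bf 59} (2007), 209--224.

\bibitem{Sch} B. Schumacher,
\emph{Quantum coding},
Phys. Rev. A {\bf 51} (1995), 2738--2747.

\bibitem{Tak} M. Takesaki,
\emph{Theory of Operator Algebras II},
Springer, Berlin, 2003.

\bibitem{Tao} T. Tao,
\emph{Tricks Wiki article: The tensor power trick},
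post on the blog \emph{What's new}, 2008.

\bibitem{VV} S. Vaes and A. Van Daele,
\emph{The Heisenberg commutation relations, commuting squares and the Haar measure on locally compact quantum groups},
in Operator Algebras and Mathematical Physics (Constan\c{t}a, 2001), Theta, Bucharest, 2003, 379--400.

\end{thebibliography}

\end{document}
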